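\documentclass[runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{fact}{Fact}
\newenvironment{proofsketch}{\par\medskip\noindent\emph{Proof sketch.}}{\par\medskip}

\begin{document}
\title{Persuading a Hierarchy: The Optimal Dependence on Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study Bayesian persuasion with a binary state when the receivers form a
rooted forest of depth $h$ and each one reads the messages of his subordinates.
For monotone submodular and supermodular sender utilities, the best known
algorithms, due to Zabarnyi (2026), lose a factor linear in $h$. We determine
the optimal dependence on $h$ in both cases. Submodular utilities admit a
constant-factor approximation at every depth, although the ratio $1-1/e$ of
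private persuasion is unattainable with polynomially many value queries. For
supermodular utilities, a ratio of $9/h$ is NP-hard. Our algorithm rests on an
approximate equivalence between signaling schemes and packings of subtrees.
\end{abstract}

\section{Introduction}\label{sec:intro}

In Bayesian persuasion, a sender commits to a way of disclosing information in
order to influence the actions of one or more receivers~\cite{KG11}. With many
receivers, it is usually assumed that messages are either private or public.
Communication with an organization is often neither, since a report sent to an
employee can also be read by that employee's supervisors.

A simple model of this situation places the receivers at the nodes of a rooted
forest. Each receiver sees every message sent into his subtree, and then decides
whether to adopt a proposal that is either good or bad. The sender's utility is
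a monotone function $u$ of the set of adopters. It is submodular when adoptions
are substitutes for her, and supermodular when they are complements.

The difficulty is that a message which persuades a subordinate may dissuade a
supervisor. Such conflicts can arise between any two tiers. This paper asks
whether they make deep hierarchies computationally harder to persuade than
shallow ones.

\vspace{3mm}
\noindent{\bf Forest hierarchies and prior work.}
A forest without edges gives \emph{private persuasion}, which is well
understood. Arieli and Babichenko~\cite{AB19} solved the supermodular case
exactly. Babichenko and Barman~\cite{BB17} showed that the best polynomial-time
ratio in the submodular case is $1-1/e$, up to an arbitrarily small error,
unless $\mathrm{P}=\mathrm{NP}$. For forests, Brooks, Frankel and
Kamenica~\cite{BFK22} characterized the feasible distributions of each
receiver's belief. Babichenko, Talgam-Cohen, Xu and Zabarnyi~\cite{BTXZ22} gave
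an additive FPTAS for modular utilities and a constant number of states. Modular
utilities do not depend on how the receivers' actions are correlated.

The closest work to ours is by Zabarnyi~\cite{Z26}, who asked whether the
guarantees known for private persuasion can be matched on forests. He showed
that they can for modular and for symmetric utilities. For supermodular
utilities he ruled out an FPTAS unless $\mathrm{P}=\mathrm{NP}$. For both
submodular and supermodular utilities, he gave algorithms that lose a factor
linear in the depth $h$. This leaves a wide gap in both cases. To our knowledge,
the best submodular ratio could have been anywhere between $\Theta(1/h)$ and
$1-1/e$, and the best supermodular ratio anywhere between $\Theta(1/h)$ and
$1-\epsilon$.

\vspace{3mm}
\noindent{\bf Our Results.}
We determine both ratios up to absolute constants. Our main result is a
polynomial-time $1/400$-approximation for monotone submodular utilities on
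forests of arbitrary depth (Theorem~\ref{thm:main}). We have not optimized the
constant. In contrast, for monotone supermodular utilities it is NP-hard to
approximate the optimum with ratio $9/h$ (Theorem~\ref{thm:super}). Thus the
linear loss in~\cite{Z26} is unnecessary for substitutes and unavoidable for
complements. Finally, we show that polynomially many value queries cannot
achieve ratio $0.604<1-1/e$ for submodular utilities, even at depth one
(Theorem~\ref{thm:sub-hard}). This answers the submodular case of Zabarnyi's
question in the negative.

Our approach replaces signaling schemes by \emph{packings}, which are families
of disjoint subtrees with labels that increase toward the leaves. Any number of
packings can be run simultaneously as one scheme. Conversely, a martingale
argument extracts from any scheme a packing of comparable value. We then combine
this equivalence with established tools from submodular optimization, which we
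credit where they are used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hierarchies and set functions}

The set $N$ of $n$ receivers is the node set of a rooted forest. Its
\emph{depth} $h$ is the largest number of edges on a path from a root to a leaf.
We write $a\succeq i$ if $a$ equals $i$ or is an ancestor of $i$, and $a\succ i$
if also $a\neq i$. The subtree of $i$ is $T_i=\{k:i\succeq k\}$. For a vector $y$
and a set $A$, let $y(A)=\sum_{k\in A}y_k$.

A set function $u$ is \emph{monotone} if it is nondecreasing under inclusion. It
is \emph{submodular} if $u(A\cup\{i\})-u(A)$ is nonincreasing in
$A\not\ni i$, and \emph{supermodular} if this difference is nondecreasing.
Nonnegative submodular functions are subadditive. We use the following standard
closure properties, which follow by comparing increments.

\begin{fact}\label{fact:closure}
A concave nondecreasing function of a monotone submodular function is monotone
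submodular. A convex nondecreasing function of a monotone supermodular function
is monotone supermodular. A product of nonnegative nonincreasing supermodular
functions is nonincreasing and supermodular.
\end{fact}

\subsection{Persuasion model}

We use the model of~\cite{Z26}. The state $\omega\in\{0,1\}$ equals $1$ with
probability $\mu\in(0,1)$. A \emph{signaling scheme} is a pair of distributions
$P_0,P_1$ on a finite set of message profiles, with one message per receiver. In
state $\omega$ the profile is drawn from $P_\omega$, and $\Ex_\omega$ denotes the
corresponding expectation. Receiver $i$ knows the scheme and observes his
\emph{view} $V_i$, which consists of the messages sent to $T_i$.

By adopting, receiver $i$ gains $\Delta_i^1\ge0$ in state $1$ and loses
$\Delta_i^0>0$ in state $0$. Define his \emph{tolerance} and his \emph{likelihood
ratio} at a view $v$ by
\[
 c_i=\frac{\mu\Delta_i^1}{(1-\mu)\Delta_i^0},
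 \qquad
 Z_i(v)=\frac{P_0(V_i=v)}{P_1(V_i=v)}\in[0,\infty].
\]
We abbreviate $Z_i(V_i)$ to $Z_i$. Ties favor the sender, so by Bayes' rule the
set of adopters is
\[
 S=\{i: Z_i\le c_i\}.
\]
Any nonnegative tolerances can arise with any prior, so we specify instances
directly by $\mu$ and $(c_i)_{i\in N}$. The sender has a nonnegative monotone
utility $u$, and her payoff is $\mu\,\Ex_1u(S)+(1-\mu)\,\Ex_0u(S)$. Its supremum
over all schemes is $\OPT$.

Our algorithm takes rational parameters and an oracle for the values of $u$,
which are rationals of polynomial length. It outputs a polynomial-time sampler
for a scheme. The sampler itself makes no oracle calls.

\subsection{Likelihood ratios along a path}

\begin{fact}\label{fact:lr}
Every scheme has the following properties.
\begin{enumerate}
\item[(a)] If an event $E$ is determined by $V_i$, then
$P_0(E,\ i\in S)\le c_i\,P_1(E,\ i\in S)$.
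\item[(b)] Under $P_0$, the values $1/Z_a$, read along the path from a node up to
its root, form a nonnegative supermartingale with respect to the views $V_a$.
\end{enumerate}
\end{fact}

For (a), sum the adoption condition over views. For (b), let $p$ be the parent of
$i$, so that $V_p$ determines $V_i$. Then $\Ex_0[1/Z_p\mid V_i=v]$ is the sum of
$P_1(V_p=v')/P_0(V_i=v)$ over those extensions $v'$ of $v$ that have positive
probability under $P_0$. This sum is at most $1/Z_i(v)$.

We also use Doob's upcrossing inequality in the following form. For $b>0$, the
expected number of upcrossings of $[b,2b]$ by a nonnegative supermartingale is at
most $b/(2b-b)=1$.

\section{Approximate Equivalence of Schemes and Packings}\label{sec:equiv}

Full revelation makes everybody adopt in state $1$, so the main task is to obtain
utility in state $0$. In this section we turn that task into a combinatorial
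problem.

\paragraph{Definitions.}
The \emph{level} of a receiver with $c_i>0$ is the largest number in
$\{1,\frac12,\frac14,\dots\}$ that is at most $c_i$. Let $\Lambda$ be the set of
levels that occur, and let $N_\ell$ be the set of receivers of level $\ell$. Thus
$|\Lambda|\le n$, and $c_i<2\ell$ whenever $i\in N_\ell$ and $\ell<1$. Receivers
with $c_i=0$ have no level. They never adopt in state $0$.

A \emph{block} is a pair $(B,\ell)$, where $B$ is a nonempty connected set of
nodes and $\ell\in\Lambda$. Its \emph{level} is $\ell$, its \emph{top} is the
highest node of $B$, and its \emph{target} is $B\cap N_\ell$.

\begin{definition}[Packing]
A \emph{packing} $\cP$ is a family of blocks with disjoint node sets, such that
$\ell<\ell'$ whenever the top of $(B,\ell)\in\cP$ is a proper ancestor of the top
of $(B',\ell')\in\cP$. Its \emph{weight} under a set function $g$ is
\[
 w_g(\cP)=\sum_{(B,\ell)\in\cP}\ell\cdot g(B\cap N_\ell).
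\]
\end{definition}

We first show that several packings can be run at once. The point is that a
supervisor who is persuaded by one packing stays persuaded, whatever he sees of
the others.

\begin{lemma}\label{lem:superpose}
Let $\cP_1,\dots,\cP_m$ be packings. Independently \emph{fire} each block
$(B,\ell)$ of each packing with probability $\ell/(2m)$, and let $R$ be the union
of the targets of the fired blocks. There is an efficiently samplable scheme that
performs this experiment in state $0$ and has $S\supseteq R$ in that state.
\end{lemma}

\begin{proof}
Let $X_{j,i}=1$ if some fired block of $\cP_j$ has its top at or above $i$, and
let $X_{j,i}=0$ otherwise. In state $0$, send $(X_{1,i},\dots,X_{m,i})$ to each
receiver $i$. In state $1$, generate the bits in the same way, choose a uniformly
random $j$, and overwrite $X_{j,i}$ with $1$ for all $i$ before sending.

A view of $i$ is a tuple $v=(v_1,\dots,v_m)$ with $v_j\in\{0,1\}^{T_i}$. In state
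$0$ its components are independent, say with distributions $q_1,\dots,q_m$.
Suppose $i$ is in the target of a fired block $(B,\ell)\in\cP_j$. Then $v_j$
consists of ones, and so
\[
 P_1(V_i=v)\ \ge\ \frac1m\prod_{j'\neq j}q_{j'}(v_{j'}).
\]
It follows that $Z_i(v)\le m\,q_j(v_j)\le m\,P_0(X_{j,i}=1)$.

The path from the top of $B$ to $i$ lies in $B$. Hence every other block of
$\cP_j$ with its top at or above $i$ has its top above that of $B$. The levels of
these blocks are distinct powers of two smaller than $\ell$. A union bound gives
$P_0(X_{j,i}=1)\le 2\ell/(2m)$. Therefore $Z_i(v)\le\ell\le c_i$, and $i$ adopts.
\qed
\end{proof}

The main result of this section is an approximate converse.

\begin{theorem}\label{thm:extract}
Let $g$ be monotone and subadditive with $g(\emptyset)=0$. For every signaling
scheme there is a packing $\cP$ with $w_g(\cP)\ge\frac1{65}\Ex_0\,g(S)$.
\end{theorem}

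\begin{proof}
Let $W$ be the largest weight of a packing. If $1\in\Lambda$, making each tree a
block of level $1$ shows that $g(N_1)\le W$. Otherwise put $N_1=\emptyset$. In
the rest of the proof, $\ell$ and $\ell'$ range over $\Lambda\setminus\{1\}$.

\smallskip\noindent\emph{Step 1: Covering the adopters.}
Whenever $Z_r\le2\ell$, define
\[
 B_{r,\ell}=\{k\in T_r:\ Z_j\le4\ell\text{ for every $j$ on the path from $r$
 to $k$, endpoints included}\}.
\]
This set is connected, has top $r$, and is determined by $V_r$. Working from the
roots down, call $r$ an \emph{$\ell$-start} if $Z_r\le2\ell$ and
$r\notin B_{a,\ell}$ for every $\ell$-start $a\succ r$. Let
\[
 \rho_{r,\ell}(v)=P_0(V_r=v\text{ and $r$ is an $\ell$-start}).
\]
An adopter $k\in N_\ell$ has $Z_k\le2\ell$, so it belongs to $B_{r,\ell}$ for some
$\ell$-start $r$. By monotonicity and subadditivity,
\begin{equation}\label{eq:cover}
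 \Ex_0\,g(S)\le g(N_1)+\Gamma,
 \qquad\text{where}\qquad
 \Gamma=\sum_{r,\ell,v}\rho_{r,\ell}(v)\,g\bigl(B_{r,\ell}(v)\cap N_\ell\bigr).
\end{equation}
It remains to show that $W\ge\Gamma/64$.

\smallskip\noindent\emph{Step 2: A path has few starts.}
Between two consecutive $\ell$-starts on a path to the root, there is a node $j$
with $Z_j>4\ell$. So if there are $k$ such starts at or above $r$, then $1/Z$
makes at least $k-1$ upcrossings of $[\frac1{4\ell},\frac1{2\ell}]$ on the way
from $r$ to its root. Apply Fact~\ref{fact:lr}(b) and Doob's inequality
conditionally on $V_r=v$. We obtain
\begin{equation}\label{eq:starts}
 \sum_{a\succeq r}P_0(V_r=v\text{ and $a$ is an $\ell$-start})
 \ \le\ 2P_0(V_r=v).
\end{equation}
This bound does not depend on the length of the path.

\smallskip\noindent\emph{Step 3: A random packing.}
We sample blocks sparsely and then discard conflicts, as in contention
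resolution~\cite{CVZ14}. Draw a message profile from $P_1$. Given the profile,
\emph{mark} each pair $(r,\ell)$ independently with probability
$\pi_{r,\ell}(V_r)$, where
\[
 \pi_{r,\ell}(v)=\frac{\rho_{r,\ell}(v)}{32\,\ell\,P_1(V_r=v)}.
\]
If $\rho_{r,\ell}(v)>0$, then $0<Z_r(v)\le2\ell$. In that case $P_1(V_r=v)>0$ and
$\pi_{r,\ell}(v)\le1/16$. So these are valid probabilities, and $B_{r,\ell}$ is
defined for every marked pair. Say that a pair $(a,\ell')\neq(r,\ell)$
\emph{threatens} $(r,\ell)$ if $a\succeq r$ and $4\ell'\ge Z_r$. \emph{Keep} each
marked pair that no marked pair threatens.

The blocks $(B_{r,\ell},\ell)$ of the kept pairs form a packing. Indeed, blocks
with incomparable tops are disjoint. If $(a,\ell')$ and $(r,\ell)$ are distinct
kept pairs with $a\succeq r$, then $4\ell'<Z_r\le2\ell$. This gives $\ell'<\ell$.
It also gives $r\notin B_{a,\ell'}$, so $B_{a,\ell'}$ is disjoint from $T_r$.

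Now fix $r,\ell,v$ with $\rho_{r,\ell}(v)>0$. For each $\ell'$, summing over the
views that extend $v$ and using \eqref{eq:starts} gives
\[
 \sum_{a\succeq r}\Ex_1\bigl[\pi_{a,\ell'}(V_a)\mid V_r=v\bigr]
 \ \le\ \frac{2P_0(V_r=v)}{32\,\ell'\,P_1(V_r=v)}
 \ =\ \frac{Z_r(v)}{16\,\ell'}.
\]
The sum of the right side over all powers of two $\ell'\ge Z_r(v)/4$ is at most
$1/2$. So, given $V_r=v$, some marked pair threatens $(r,\ell)$ with probability
at most $1/2$. Given $V_r=v$, the mark of $(r,\ell)$ is independent of all the
other marks, because its probability depends only on $v$. Hence
\[
 \Pr[V_r=v\text{ and $(r,\ell)$ is kept}]
 \ \ge\ \tfrac12\,P_1(V_r=v)\,\pi_{r,\ell}(v)
 \ =\ \frac{\rho_{r,\ell}(v)}{64\,\ell}.
\]
Multiplying by $\ell\,g(B_{r,\ell}(v)\cap N_\ell)$ and summing shows that the
expected weight of the packing is at least $\Gamma/64$. With \eqref{eq:cover},
this gives $\Ex_0\,g(S)\le65W$.
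\qed
\end{proof}

\section{A Constant-Factor Approximation at Every Depth}\label{sec:alg}

In this section we compute a packing of nearly maximum weight. We then apply this
procedure repeatedly to build a signaling scheme.

\subsection{Finding a Heavy Packing}

The basic decision is where a block should end. Extending it downward increases
its value but leaves less room for the blocks below it. This resembles the
polymatroid Steiner problem on trees~\cite{CZ05}, and we use a polymatroid form
of the group Steiner relaxation of Garg, Konjevod and Ravi~\cite{GKR00}. Rounding
such relaxations usually loses logarithmic factors. We avoid this loss because we
may replace one block by several blocks with incomparable tops.

Let $T$ be a tree with root $r$. An \emph{upper set} $U\subseteq T$ is a possibly
empty set that is closed under taking ancestors in $T$. Its \emph{boundary}
$\partial U$ is the set of highest nodes of $T\setminus U$. In particular,
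$\partial\emptyset=\{r\}$.

\begin{lemma}\label{lem:cut}
Let $g$ be monotone submodular on $T$ with $g(\emptyset)=0$, and let
$d\in\mathbb{Q}^T$. In polynomial time one can find an upper set $U$ and
connected sets $B_1,\dots,B_q\subseteq U$ with pairwise incomparable tops, such
that for every upper set $U^*$,
\[
 \sum_{j=1}^q g(B_j)+d(\partial U)\ \ge\ \tfrac13\,g(U^*)+d(\partial U^*).
\]
\end{lemma}

\begin{proof}
Write $p(v)$ for the parent of $v$, with the convention $x_{p(r)}=1$. Consider
the linear program
\begin{align*}
 \max\quad & \tfrac13\,y(T)+\sum_{v\in T}d_v\,(x_{p(v)}-x_v)\\
 \text{s.t.}\quad & y(A)\le x_v\,g(A) && \forall v\in T,\ A\subseteq T_v,\\
 & 0\le x_v\le x_{p(v)},\quad y_v\ge0 && \forall v\in T.
\end{align*}
Separation amounts to minimizing the submodular function $x_vg(A)-y(A)$ for each
$v$. So the ellipsoid method solves the program in polynomial time~\cite{GLS88}.

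Given $U^*$, let $x$ be its indicator vector. Order $U^*$ arbitrarily, let $y_k$
be the marginal value of $k\in U^*$ over its predecessors, and put $y_k=0$ outside
$U^*$. Submodularity gives $y(A)\le g(A\cap U^*)\le g(A)$. If $x_v=0$, then $T_v$
is disjoint from $U^*$. So this solution is feasible, and its value is
$\frac13g(U^*)+d(\partial U^*)$.

To round an optimal solution $(x,y)$, draw $\theta$ uniformly from $(0,1]$ and set
\[
 U=\{v:x_v\ge\theta\},\qquad D=\{v:\theta\le x_v<2\theta\}.
\]
Let $B_1,\dots,B_q$ be the connected components of $D$. Since $x$ is nonincreasing
toward the leaves, $U$ is an upper set and $D$ meets each root-to-leaf path in an
interval. Thus the tops of the components are incomparable.

A node $v$ lies in $\partial U$ with probability $x_{p(v)}-x_v$. If $B_j$ has top
$v$, then $y(B_j)\le x_v\,g(B_j)\le2\theta\,g(B_j)$. The constraints also force
$y_k=0$ when $x_k=0$. Therefore
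\[
 \Ex\sum_j g(B_j)\ \ge\ \Ex\,\frac{y(D)}{2\theta}
 \ =\ \sum_{k:\,x_k>0}y_k\int_{x_k/2}^{x_k}\frac{d\theta}{2\theta}
 \ =\ \frac{\ln2}{2}\,y(T)\ \ge\ \tfrac13\,y(T).
\]
So the expectation of $\sum_jg(B_j)+d(\partial U)$ is at least the value of the
program. There are only $O(|T|)$ distinct outcomes, and we return the best one.
\qed
\end{proof}

Lemma~\ref{lem:cut} loses nothing on the term $d$. This allows us to apply it
recursively while paying the factor $3$ only once.

\begin{theorem}\label{thm:packing}
For monotone submodular $g$ with $g(\emptyset)=0$, a packing of at least one third
of the maximum weight can be computed in polynomial time.
\end{theorem}

\begin{proof}
For $\ell\in\Lambda$, let $\ell^+$ be the next larger element of
$\Lambda\cup\{\infty\}$. Let $W(r,\ell)$ be the largest weight of a packing inside
$T_r$ whose levels are all at least $\ell$. We compute such a packing
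$\cP(r,\ell)$ of weight at least $W(r,\ell)/3$. We start from
$\cP(r,\infty)=\emptyset$, take the levels in decreasing order, and for each level
work from the leaves up. The packing $\cP(r,\ell)$ is the heaviest of three
candidates:
\begin{enumerate}
\item The union of the packings $\cP(v,\ell)$ over the children $v$ of $r$.
\item The packing $\cP(r,\ell^+)$.
\item The blocks $(B_j,\ell)$ together with the packings $\cP(v,\ell^+)$ for
$v\in\partial U$. Here $U$ and the $B_j$ come from Lemma~\ref{lem:cut}, applied to
the tree $T_r$, the function $A\mapsto\ell\,g(A\cap N_\ell)$, and
$d_v=w_g(\cP(v,\ell^+))$.
\end{enumerate}
The third candidate is a packing, since the subtrees $T_v$ with $v\in\partial U$
are disjoint and contain no node at or above a node of $U$.

Consider a packing that attains $W(r,\ell)$. If no block contains $r$, the first
candidate suffices by induction. If the block containing $r$ has level above
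$\ell$, then so does every block, and the second candidate suffices. Otherwise
this block is $(U^*,\ell)$ for an upper set $U^*$ of $T_r$. Every other block then
has level at least $\ell^+$ and lies in $T_v$ for some $v\in\partial U^*$. By
Lemma~\ref{lem:cut} and induction, the third candidate has weight at least
\[
 \tfrac13\,\ell\,g(U^*\cap N_\ell)+\sum_{v\in\partial U^*}\tfrac13\,W(v,\ell^+)
 \ \ge\ \tfrac13\,W(r,\ell).
\]
We output the union of $\cP(r,\min\Lambda)$ over all roots $r$, or the empty
packing if $\Lambda=\emptyset$. In total we solve at most $n^2$ linear programs.
\qed
\end{proof}

\subsection{Building the Signaling Scheme}

\begin{theorem}\label{thm:main}
Suppose $u$ is monotone submodular, and let the forest have any depth. There is a
randomized algorithm that, with probability at least $1-\delta$, outputs a scheme
with payoff at least $\OPT/400$. Its running time is polynomial in the input size
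and $\log(1/\delta)$.
\end{theorem}

\begin{proofsketch}
The full proof is in Appendix~\ref{ap:main}. We choose $m=100n$ packings one at a
time, in the manner of the continuous greedy algorithm~\cite{CCPV11}. At each
step, let $g$ be the expected marginal utility over the targets fired by the
earlier packings. We estimate $g$ by sampling. By Theorems~\ref{thm:extract}
and~\ref{thm:packing}, we can find a packing whose weight is about $1/195$ of the
remaining gap to the best utility in state $0$. Adding it gains about $1/(2m)$
times its weight. After $m$ steps, Lemma~\ref{lem:superpose} gives a scheme with
at least $1/399$ of the best utility in state $0$. Mixing this scheme with full
revelation takes care of state $1$.
\qed
\end{proofsketch}

\section{Hardness for Different Utility Classes}\label{sec:hard}

We now prove two limits on what can be computed. Theorem~\ref{thm:main} has no
analogue for supermodular utilities, and its constant cannot be raised to that of
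private persuasion.

\subsection{Supermodular Utilities}

The reduction uses copies of the following tree of depth $h$. There is a path
$a_1\succ a_2\succ\dots\succ a_h$, and the node $a_h$ has $h$ leaf children
$b_1,\dots,b_h$. Both $a_j$ and $b_j$ have tolerance
\[
 t_j=(20h+1)^{\,j-h-1}.
\]
We will see that either the whole path or all the leaves can adopt in state $0$
with probabilities equal to their tolerances. The next lemma shows that, on
average over $j$, the receivers $a_j$ and $b_j$ adopt together far less often.

\begin{lemma}\label{lem:gadget}
Every scheme satisfies $\sum_{j=1}^h P_0(a_j,b_j\in S)/t_j\le1.05$.
\end{lemma}

\begin{proof}
Let $E_j$ be the event that $b_j$ adopts and none of $b_1,\dots,b_{j-1}$ does.
These events are disjoint, and $E_j$ is determined by the view of $a_j$. By
Fact~\ref{fact:lr}(a),
\begin{align*}
 P_0(a_j,b_j\in S)
 &\le P_0(E_j,\ a_j\in S)+\sum_{k<j}P_0(b_k\in S)\\
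 &\le t_jP_1(E_j)+\sum_{k<j}t_k
 \ \le\ t_j\Bigl(P_1(E_j)+\frac1{20h}\Bigr).
\end{align*}
Divide by $t_j$ and sum over $j$.
\qed
\end{proof}

\begin{theorem}\label{thm:super}
Fix $h\ge10$. For forests of depth $h$ and monotone supermodular utilities given
by explicit formulas, it is NP-hard to distinguish $\OPT\ge0.485h$ from
$\OPT\le4.3$. In particular, it is NP-hard to approximate $\OPT$ with ratio $9/h$.
\end{theorem}

\begin{proof}
Consider systems of linear equations modulo $2$ with three distinct variables in
each equation. By H{\aa}stad's theorem~\cite{H01}, it is NP-hard to distinguish
systems in which some assignment satisfies at least a $0.995$ fraction of the
equations from systems in which every assignment satisfies at most a $0.505$
fraction.

A \emph{literal} is a pair $(i,z)$ of a variable $i$ and a value $z\in\{0,1\}$.
Each equation has four satisfying assignments, which we regard as sets of three
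literals. For a set $L$ of literals, let $f_0(L)$ be the number of these
assignments contained in $L$, averaged over the equations. The function $f_0$ is a
nonnegative combination of conjunctions, so it is monotone supermodular. By
Fact~\ref{fact:closure}, so is $f=\max\{0,\,f_0-0.505\}$.

For each variable $i$, create a copy of the tree above, with nodes $a_{i,j}$ and
$b_{i,j}$. For a set $A$ of receivers, put
\[
 L_j(A)=\{(i,0):a_{i,j}\in A\}\cup\{(i,1):b_{i,j}\in A\},
 \qquad
 u(A)=\sum_{j=1}^h\frac{f(L_j(A))}{t_j}.
\]
Then $u$ is monotone supermodular. Set $\mu=1/(10\,u(N))$. This is at most $0.01$,
and state $1$ contributes at most $0.1$ to the payoff.

\smallskip\noindent\emph{Completeness.}
Suppose an assignment $x$ satisfies a $0.995$ fraction of the equations. Let
$\theta$ be uniform on $[0,1]$ in state $0$, and let $\theta=0$ in state $1$. For
all $i$ and $j$, send the bit $\one[\theta\le t_j]$ to $a_{i,j}$ if $x_i=0$, and to
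$b_{i,j}$ if $x_i=1$. All other messages are constant.

The recipient of the $j$th bit sees only bits with indices at least $j$. They all
equal $1$ exactly when $\theta\le t_j$. This view has likelihood ratio $t_j$, so he
adopts on seeing it. Hence, with probability at least $t_j$ in state $0$, the set
$L_j(S)$ contains all the literals of $x$, and then $f(L_j(S))\ge0.49$. The payoff
is at least $0.99\cdot0.49\,h\ge0.485h$.

\smallskip\noindent\emph{Soundness.}
Suppose every assignment satisfies at most a $0.505$ fraction of the equations.
Call a variable \emph{doubled} in $L$ if both of its literals are in $L$. Choose an
assignment that agrees with $L$ on every variable having exactly one literal in
$L$. An equation without doubled variables counts at most $1$ in $f_0(L)$, and
counts $0$ unless this assignment satisfies it. An equation with $d\in\{1,2,3\}$
doubled variables counts at most $2^{d-1}\le4d/3$.

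Let $p_i$ be one third of the fraction of equations that contain $i$, so that
$\sum_ip_i=1$. We have shown that
$f(L)\le4\sum_ip_i\one[i\text{ is doubled in }L]$. By Lemma~\ref{lem:gadget}, every
scheme satisfies
\[
 \Ex_0\,u(S)\ \le\ 4\sum_ip_i\sum_{j=1}^h\frac{P_0(a_{i,j},b_{i,j}\in S)}{t_j}
 \ \le\ 4.2 .
\]
Thus $\OPT\le4.3$. The last claim follows because $4.3/0.485<9$.
\qed
\end{proof}

\subsection{Submodular Utilities}

We use the hidden partition method for value oracle lower
bounds~\cite{MSV08,V13}. We hide one partition among the trees and another among
the leaves of each tree, so that the two losses compound. The bound concerns only
the number of queries, and here the oracle returns real numbers.

Fix $t\in(0,1)$ and an even integer $m$. Consider a star with a root $p$ of
tolerance $2t$, a \emph{special} leaf $q$ of tolerance $t$, and $m$
\emph{ordinary} leaves of tolerance $2t/3$. For a set $A$, let $\sigma(A)\in[0,2]$
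be twice the fraction of the ordinary leaves that lie in $A$. Define
\[
 \bar H(A)=\tfrac13\Bigl(\one[p\in A]+\one[q\in A]+\sigma(A)
 -\tfrac14\sigma(A)^2\Bigr).
\]

\begin{lemma}\label{lem:star}
Every scheme satisfies $\Ex_0\,\bar H(S)\le25t/27$.
\end{lemma}

\begin{proof}
For a leaf $k$, the events $\{k\in S\}$ and $\{p\in S,\ k\notin S\}$ are disjoint,
and the second is determined by $V_p$. By Fact~\ref{fact:lr}(a),
\begin{equation}\label{eq:leaf}
 \frac{P_0(k\in S)}{c_k}+\frac{P_0(p\in S,\ k\notin S)}{2t}\ \le\ 1.
\end{equation}
Write $\sigma=\sigma(S)$, and let
\[
 X=\frac{P_0(p\in S)}t,\quad Y=\frac{P_0(q\in S)}t,\quad
 I=\frac{\Ex_0\,\sigma}{2t},\quad J=\frac{\Ex_0[\sigma\one[p\in S]]}{2t}.
\]
For $k=q$, \eqref{eq:leaf} gives $Y\le1$ and $Y+(X-Y)/2\le1$, so $X\le2-Y$.
Averaging \eqref{eq:leaf} over the ordinary leaves gives $I\le(2-X+J)/3$. Moreover,
$\sigma^2\ge(\frac43\sigma-\frac49)\one[p\in S]$, which yields
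$\Ex_0\,\sigma^2/(4t)\ge2J/3-X/9$. Combining these bounds,
\[
 \frac{3\,\Ex_0\bar H(S)}t\ \le\ X+Y+2I-\frac{2J}3+\frac X9
 \ \le\ \frac43+Y+\frac{4X}9\ \le\ \frac{20+5Y}9\ \le\ \frac{25}9 .
\]
This proves the lemma.
\qed
\end{proof}

\begin{theorem}\label{thm:sub-hard}
Fix $\epsilon>0$ and a randomized algorithm that makes polynomially many value
queries. There are arbitrarily large instances, with depth one and a monotone
submodular utility, on which the algorithm's scheme has payoff at most
$(1-e^{-25/27}+\epsilon)\,\OPT$ with probability $1-o(1)$. Here
$1-e^{-25/27}<0.604$.
\end{theorem}

\begin{proof}
Fix a small rational $\eta>0$ and an integer $K\ge(2/\eta)\ln(1/\eta)$. Let
$\mu=\eta$ and $t=1/K$, and let $m$ be a large multiple of $2K$. The forest consists
of $m$ copies of the star. Write $\bar H_j$ for the function $\bar H$ of star $j$.

\smallskip\noindent\emph{The utility.}
Partition the stars uniformly at random into $K$ groups of equal size. In each
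star, split the ordinary leaves uniformly at random into two halves. Let
$\alpha_j(A)$ and $\beta_j(A)$ be the fractions of the two halves of star $j$ that
lie in $A$. Define
\[
 H_j(A)=\bar H_j(A)+\tfrac1{12}\max\{0,\,|\alpha_j(A)-\beta_j(A)|-\eta\}^2 .
\]
The ordinary leaves contribute
$\varphi(\alpha,\beta)=\alpha+\beta-\frac14(\alpha+\beta)^2
+\frac14\max\{0,|\alpha-\beta|-\eta\}^2$ to $3H_j$. We have
$\partial\varphi/\partial\alpha=1-(\alpha+\beta)/2+\tau(\alpha-\beta)/2$, where
$\tau(z)=\mathrm{sgn}(z)\max\{0,|z|-\eta\}$ is nondecreasing and $1$-Lipschitz. This
derivative is nonincreasing in both variables and vanishes at $(1,1)$. By symmetry,
the same holds for $\partial\varphi/\partial\beta$. So $H_j$ is monotone submodular,
with values in $[0,1]$.

Let $\gamma(x)=e^{-x}$ on $[0,\eta]$, and extend it to $[\eta,1]$ by the tangent line
$e^{-\eta}(1+\eta-x)$. Then $\gamma$ is positive, convex, decreasing, and at most
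$e^{-x}$. Let $x_G(A)$ be the average of $H_j(A)$ over a group $G$, and let
$\bar x(A)$ be the average of $\bar H_j(A)$ over all stars. Define
\[
 u(A)=\min\Bigl\{1-\eta,\ 1-\prod_G\gamma(x_G(A))\Bigr\},
 \qquad
 \bar u(A)=\min\bigl\{1-\eta,\ 1-e^{-K\bar x(A)}\bigr\}.
\]
Both functions are monotone submodular by Fact~\ref{fact:closure}. The function
$\bar u$ does not depend on the hidden partitions.

\smallskip\noindent\emph{A good scheme for $u$.}
Each leaf receives one bit, and each root receives a constant message. To
\emph{activate} a star, send $1$ to its special leaf and to one of its two halves,
chosen by a fair coin, and send $0$ to the other half. In state $0$, activate the
stars of a uniformly random group and send $0$ to all other leaves. In state $1$,
activate each star with probability $1/2$, and otherwise send $1$ to all its leaves.

In an activated star, the root has likelihood ratio $(t/2)/(1/4)=2t$. The special
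leaf has ratio $t$, and an ordinary leaf that receives $1$ has ratio
$(t/2)/(3/4)=2t/3$. All of them adopt, so
$H_j(S)\ge(2+\varphi(1,0))/3\ge1-\eta/6$. Since $\gamma(1-\eta/6)\le2\eta$, we have
$u(S)\ge1-2\eta$ in state $0$. Thus $\OPT\ge(1-\eta)(1-2\eta)$.

\smallskip\noindent\emph{Indistinguishability.}
Call $A$ \emph{balanced} if $|\alpha_j(A)-\beta_j(A)|\le\eta$ for all $j$, and the
average of $\bar H_j(A)$ over each group is within $\eta/2$ of $\bar x(A)$. By
Hoeffding's inequality for sampling without replacement and a union bound, each
fixed set is balanced with probability $1-e^{-\Omega(m)}$.

A balanced set $A$ has $H_j(A)=\bar H_j(A)$ for all $j$, and we claim that
$u(A)=\bar u(A)$. If $\bar x(A)\le\eta/2$, then every $x_G(A)$ is at most $\eta$, so
$\prod_G\gamma(x_G(A))=e^{-K\bar x(A)}$. Otherwise
$\prod_G\gamma(x_G(A))\le e^{-K\bar x(A)}\le\eta$, and both functions equal $1-\eta$.

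Fix the algorithm's coins and run it on $\bar u$. Its queries and its scheme do not
depend on the hidden partitions, and neither does the resulting distribution of
$S$. By a union bound and Markov's inequality, with probability $1-o(1)$ over the
partitions, all queries are balanced and $P_0(S\text{ is not balanced})\le\eta$. In
this event the algorithm outputs the same scheme on $u$. By Lemma~\ref{lem:star} and
Jensen's inequality, its payoff is at most
\[
 \mu+\eta+\Ex_0\,\bar u(S)\ \le\ 2\eta+1-e^{-25/27}.
\]
By averaging, some fixed choice of the partitions gives this bound with probability
$1-o(1)$ over the coins. Taking $\eta$ small enough completes the proof.
\qed
\end{proof}

\section{Conclusion and Directions}\label{sec:conclusion}

For a binary state and a forest of depth $h$, the best efficient approximation ratio
is $\Theta(1)$ for submodular senders. Together with the algorithm of~\cite{Z26}, our
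hardness result shows that it is $\Theta(1/h)$ for supermodular senders, unless
$\mathrm{P}=\mathrm{NP}$.

A first direction is to find the exact submodular constant, which we have only placed
between $1/400$ and $0.604$. Our algorithm is an improvement only for deep forests,
and most of its loss comes from Theorem~\ref{thm:extract}.

A second direction is to allow more states. Lemma~\ref{lem:superpose} relies on there
being one state that favors adoption for every receiver.

Finally, one can let a receiver have several direct supervisors while keeping the
underlying undirected graph acyclic. His superiors then need not form a path, so the
martingale argument would require a replacement.

\newpage
\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{ap:main}

Let $U_0$ be the supremum of $\Ex_0\,u(S)$ over all schemes. Then
\begin{equation}\label{eq:opt}
 \OPT\ \le\ \mu\,u(N)+(1-\mu)\,U_0 .
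\end{equation}
Applying Lemma~\ref{lem:superpose} to one packing with a single block $(B,\ell)$
shows that $\ell\,u(B\cap N_\ell)\le2U_0$. A packing has at most $n$ blocks, so every
packing satisfies
\begin{equation}\label{eq:crude}
 w_u(\cP)\ \le\ 2nU_0 .
\end{equation}

\paragraph{The algorithm.}
Set $m=100n$, $\xi=10^{-5}/n$, and $s=\lceil(n+1+\ln(m/\delta))/\xi^2\rceil$. Suppose
$\cP_1,\dots,\cP_j$ have been chosen. Let $R_j$ be the union of the targets obtained by
firing each of their blocks $(B,\ell)$ independently with probability $\ell/(2m)$. In
particular, $R_0=\emptyset$. Define
\[
 F_j=\Ex\,u(R_j),\qquad g_j(A)=\Ex\bigl[u(R_j\cup A)-u(R_j)\bigr].
\]
For $j<m$, draw $s$ independent samples of $R_j$, and let $\hat g_j$ be the empirical
version of $g_j$. It is monotone submodular and vanishes at $\emptyset$. Let
$\cP_{j+1}$ be the packing that Theorem~\ref{thm:packing} returns for $\hat g_j$.

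The output scheme begins with a public coin toss that is independent of the state.
With probability $1/400$, it reveals the state to everyone. Otherwise it runs the
scheme of Lemma~\ref{lem:superpose} for $\cP_1,\dots,\cP_m$. All of this takes
polynomial time.

\paragraph{Sampling error.}
For each $A$, the difference $u(R_j\cup A)-u(R_j)$ lies in $[0,u(A)]$. By Hoeffding's
inequality, applied conditionally on the earlier steps, and a union bound,
\begin{equation}\label{eq:sample}
 |\hat g_j(A)-g_j(A)|\le\xi\,u(A)\qquad\text{for all $j<m$ and $A\subseteq N$},
\end{equation}
except with probability at most $m\,2^{n+1}e^{-2s\xi^2}\le\delta$. Assume from now on
that \eqref{eq:sample} holds.

\paragraph{Progress in one step.}
By monotonicity, $g_j(A)\ge u(A)-F_j$. Hence every scheme satisfies
$\Ex_0\,\hat g_j(S)\ge(1-\xi)\,\Ex_0\,u(S)-F_j$. Theorems~\ref{thm:extract}
and~\ref{thm:packing} then give
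\[
 w_{\hat g_j}(\cP_{j+1})\ \ge\ \frac{(1-\xi)U_0-F_j}{195}.
\]
By \eqref{eq:crude} and \eqref{eq:sample}, replacing $\hat g_j$ with $g_j$ changes this
weight by at most $2n\xi U_0$. Therefore
\begin{equation}\label{eq:weight}
 w_{g_j}(\cP_{j+1})\ \ge\ \frac{U_0-F_j}{195}-3n\xi\,U_0 .
\end{equation}

A block $(B,\ell)$ is the only block of $\cP_{j+1}$ to fire with probability at least
$\frac{\ell}{2m}(1-\frac n{2m})=0.995\,\frac{\ell}{2m}$. These events are disjoint and
are independent of $R_j$. On the event for $(B,\ell)$, the expected increase in utility
is $g_j(B\cap N_\ell)$. Utility never decreases, so
\begin{equation}\label{eq:gain}
 F_{j+1}-F_j\ \ge\ \frac{0.995}{2m}\,w_{g_j}(\cP_{j+1}).
\end{equation}

\paragraph{The guarantee.}
We claim that $F_m\ge U_0/399$. If not, then $0\le F_j<U_0/399$ for all $j\le m$, and
\eqref{eq:weight} gives
\[
 w_{g_j}(\cP_{j+1})\ \ge\ \Bigl(\frac{398}{399\cdot195}-3\cdot10^{-5}\Bigr)U_0
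 \ \ge\ 0.00508\,U_0 .
\]
Summing \eqref{eq:gain} over $j<m$ yields $F_m\ge0.00252\,U_0\ge U_0/399$, a
contradiction.

The public coin does not change the likelihood ratios within either branch. Full
revelation has payoff at least $\mu\,u(N)$. By Lemma~\ref{lem:superpose}, the other
branch has payoff at least $(1-\mu)F_m$. So by \eqref{eq:opt}, the output scheme has
payoff at least
\[
 \frac1{400}\,\mu\,u(N)+\frac{399}{400}\,(1-\mu)\,\frac{U_0}{399}
 \ \ge\ \frac{\OPT}{400}.
\]
This proves Theorem~\ref{thm:main}. \qed

\end{document}
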